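\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Three-divisible sets of skew lines]{On three-divisible sets and skew lines on quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quintic surfaces, skew lines, ternary codes, Poncelet surfaces}

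\begin{abstract}
We classify the smallest 3-divisible sets of skew lines on a smooth complex quintic surface. They have 15 lines, and they come either from a quadric which cuts the surface in ten lines or from the nodes of a rational plane septic.

We also prove a topological congruence for the size of the union of two 3-divisible sets of $(-3)$-spheres or of cusps. It follows that a set of skew lines on a quintic has at most 27 elements unless it contains one of four explicit configurations. We do not determine the maximal number of skew lines.
\end{abstract}

\maketitle

\section{Introduction}
If a surface carries many disjoint rational curves, the lattice they span cannot be primitive in the second cohomology group, and so the surface has cyclic covers branched along some of them. Restrictions on these covers then bound the number of curves.

The model for this argument is the theorem of Nikulin, \cite{N}. For a smooth quartic in $\PP^3$ it says that a non-empty 2-divisible set of skew lines has 8 or 16 elements, and that there are at most 16 skew lines. The method was applied to nodes by Beauville, \cite{Be1}, and to cusps by Barth, \cite{Ba}, and by Barth and Rams, \cite{BR}.

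On a smooth quintic a line has self-intersection $-3$, so the relevant prime is 3. A non-empty set of skew lines is \emph{3-divisible} if it can be split in two parts, with sums $A$ and $B$, so that $A-B$ is divisible by 3 in the Picard group. Rams, \cite{R}, studied the codes formed by these sets and found such a set with 15 lines. The two halves of Nikulin's theorem lead to the following questions.

\medskip
{\bf Question A)} What are all the 3-divisible sets of skew lines of minimal size on smooth quintics?

\medskip
{\bf Question B)} How many skew lines can a smooth quintic contain?
\medskip

Concerning Question B), Miyaoka's inequality gives at most 30 lines, \cite{Mi}, and there are quintics with 19, see \cite{R,BS}. Our main results are:
\begin{itemize}
\item a complete answer to Question A): the minimal sets are the \emph{grid sets} and the \emph{Poncelet sets} of Section \ref{subsec: examples} (Theorem \ref{thm: minimal});
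\item a congruence satisfied by every pair of 3-divisible sets on a 4-manifold with trivial first homology (Theorem \ref{thm: product});
\item a partial answer to Question B): there are at most 27 lines, unless they contain a Poncelet set or one of three configurations of 18 lines (Theorem \ref{thm: 27}).
\end{itemize}

We do not settle Question B). In particular, we have not bounded the number of lines in the four exceptional cases, so Theorem \ref{thm: 27} does not lower the unconditional bound.

We claim no novelty for the number 15, for which we refer to \cite{R}, and we prove its minimality only to keep the paper self-contained. Poncelet surfaces and their lines are also known, see for example \cite{ISV}. The new point in Theorem \ref{thm: minimal} is that divisibility alone forces one of the two constructions. In the harder case we show that a certain conormal bundle attains equality in Bogomolov's inequality, and we recover the plane septic from its splitting.

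Theorem \ref{thm: product} starts from the remark that two 3-divisible sets are classes of degree one on the complement of the curves, so they can be multiplied. We compute the self-intersection of the product by a gluing argument, of the kind used for Novikov additivity. When there are many curves the product lies in a very small quadratic space, and this gives an obstruction which the usual count of dimensions does not see.

Section \ref{sec: prelim} collects the facts we need on codes, covers and quintics. Section \ref{sec: product} contains the congruence. In Section \ref{sec: lines} we treat Questions A) and B), and in Section \ref{sec: cusps} we apply the congruence to plane curves with cusps.

\medskip
{\bf Notation}: varieties are complex, $\omega=e^{2\pi i/3}$, $\sim$ is linear equivalence, and $\mathsf B_n$ is the space of binary forms of degree $n$.

\section{Preliminaries}\label{sec: prelim}

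\subsection{Codes}\label{subsec: codes}
Let $M$ be a closed connected oriented smooth 4-manifold with $H_1(M,\Z)=0$. We fix $N$ disjoint configurations of embedded spheres in $M$. The $i$-th one is
\begin{itemize}
\item either a sphere $L_i$ with $L_i^2=-3$, and then we put $r_i=L_i$ and $\epsilon_i=-1$;
\item or an $A_2$-configuration, that is two $(-2)$-spheres $C_i,C_i'$ meeting transversally and positively in one point, and then we put $r_i=C_i-C_i'$ and $\epsilon_i=1$.
\end{itemize}

\begin{definition}
The \emph{code} of the configurations is
$$\mathcal C=\{c\in\F_3^N\ |\ \textstyle\sum c_ir_i=0\mbox{ in }H^2(M,\F_3)\}.$$
Its elements are the \emph{words} and its dimension is denoted by $k$. The \emph{support} of a word is the set of its non-zero coordinates, and its \emph{weight} is their number. The support of a subcode is the union of the supports of its words.
\end{definition}

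Since $r_i^2\equiv 3\epsilon_i \bmod 9$, every word satisfies
\begin{equation}\label{eq: isotropy}
\sum_{i\in\supp(c)}\epsilon_i\equiv 0\mod 3.
\end{equation}
A subcode of dimension 2 has four non-zero words up to sign, and each coordinate in its support vanishes on exactly one of them. If the support has $s$ elements, their weights therefore satisfy
\begin{equation}\label{eq: weights}
w_1+w_2+w_3+w_4=3s.
\end{equation}

Let $R\subset H^2(M,\F_3)$ be the span of all the spheres. Its radical $R\cap R^\perp$ is spanned by the $r_i$. So $I:=R^\perp/(R\cap R^\perp)$ is a non-degenerate quadratic space with
\begin{equation}\label{eq: dim I}
\dim I=b_2(M)-N_+-2(N-k),
\end{equation}
where $N_+$ is the number of $A_2$-configurations. The usual lower bound on $k$ is the inequality $\dim I\geq0$.

\subsection{Covers}\label{subsec: covers}
Let $U_i$ be disjoint closed regular neighbourhoods of the configurations and let $W$ be the complement of their interiors. The boundary of $U_i$ is the link of the singularity $\frac13(1,1)$ if $\epsilon_i=-1$, and of $\frac13(1,2)$ if $\epsilon_i=1$.

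With coefficients in $\F_3$ there is an exact sequence
$$0\to H^1(W)\to \bigoplus H_2(U_i)\to H^2(M)\to H^2(W).$$
A combination of the spheres which vanishes in $H^2(M)$ is orthogonal to all of them, so it is a combination of the $r_i$. Hence $H^1(W,\F_3)=\mathcal C$, and words correspond to cyclic triple covers of $W$. The map $H^1(\partial U_i)\to H_2(U_i)$ is injective, so a word $c$ is non-zero on $\partial U_i$ exactly when $c_i\neq0$.

For any compact oriented 4-manifold $W$, we denote by $H^2_!(W)$ the image of $H^2(W,\partial W;\F_3)$ in $H^2(W,\F_3)$. The self-intersection of one of its elements is defined as that of any lift. In our case the image of $H^2(W,\partial W)$ in $H^2(M)$ is $R^\perp$ and the kernel of $H^2(M)\to H^2(W)$ is $R$. Thus $H^2_!(W)$ is isometric to $I$.

\begin{lemma}\label{lemma: regular}
If $k=1$, the connected cyclic triple cover of $W$ has $b_1=0$.
\end{lemma}
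\begin{proof}
A non-zero word defines a non-trivial local system $\cF$ of free $\Z[\omega]$-modules of rank one. Multiplication by $\theta=1-\omega$ on $\cF$ has as cokernel the constant sheaf $\F_3$. This gives an exact sequence
$$0\to\F_3\to H^1(W,\cF)\stackrel{\theta}{\to}H^1(W,\cF)\to H^1(W,\F_3).$$
If $\rho$ is the rank of $H^1(W,\cF)$, the cokernel of $\theta$ has dimension $1+\rho$. So $\rho=0$, and this holds for both non-zero words. Moreover $b_1(W)=0$, since the spheres are independent over $\Q$. These are the three eigenspaces of the first cohomology of the cover.
\end{proof}

\subsection{Quintic surfaces}\label{subsec: quintics}
Let $X\subset\PP^3$ be a smooth quintic and $h$ its hyperplane class. The surface is simply connected, $K_X=h$, $\chi(\cO_X)=5$, $c_2(X)=55$, and $H^2(X,\Z)$ has signature $(9,44)$. A line $L\subset X$ has $L^2=-3$, and $|h-L|$ is a base point free pencil whose general member is a smooth plane quartic. The \emph{degree} of a divisor is its intersection with $h$.

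\begin{lemma}\label{lemma: low degree}
Let $E$ be a divisor of degree at most 5 with $h^0(E)\geq2$. Then $E\sim h$, or $E\sim h-Z'$, or $E\sim h-Z'+Z$, where $Z\neq Z'$ are lines. In the last case $E$ is not nef.
\end{lemma}
\begin{proof}
A general member of the moving part of $|E|$ has an integral component $C$ with $C^2\geq0$. Let $e\leq5$ be its degree, so that $2p_a(C)-2\geq e$. A non-planar integral curve of degree $e\leq5$ has $p_a\leq e-3$, hence $C$ is planar. Then $C^2=e(e-4)$, so $C\sim h$ or $C\sim h-Z'$. Finally $(h-Z'+Z)Z<0$.
\end{proof}

We write a 3-divisible set of skew lines as $A-B\sim3\eta$, where $A$ and $B$ consist of $a\geq b$ lines, and we call $(a,b)$ its \emph{type}. Then
$$\eta h=\frac{a-b}3,\qquad \eta^2=-\frac{a+b}3,$$
so 3 divides $a$ and $b$. The number $\eta L$ is $-1$ for $L$ in $A$, it is $1$ for $L$ in $B$, and it is $0$ for a line disjoint from $A+B$.

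Neither $\eta$ nor $-\eta$ is effective. Indeed $3h+A+B$ is orthogonal to $\eta$ and to the lines of $A+B$, and it is positive on all other curves. An effective divisor in $|\pm\eta|$ would thus be an integral combination of these lines, which is impossible because they are linearly independent. The Riemann--Roch theorem now gives
\begin{equation}\label{eq: RR}
h^0(h-\eta)\geq\chi(h-\eta)=5-\frac a3.
\end{equation}

\section{A topological obstruction}\label{sec: product}
We keep the notation of Sections \ref{subsec: codes} and \ref{subsec: covers}. Let $\varphi,\psi\in\mathcal C=H^1(W,\F_3)$. Their restrictions to a boundary component are proportional, and classes of odd degree have square zero. So the cup product $\varphi\psi$ vanishes on $\partial W$, that is, $\varphi\psi\in H^2_!(W)=I$.

\begin{theorem}\label{thm: product}
The self-intersection of $\varphi\psi$ in $I$ is
$$(\varphi\psi)^2\equiv\sum_{i\in\supp(\varphi)\cup\supp(\psi)}\epsilon_i\mod 3.$$
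\end{theorem}
\begin{proof}
We call \emph{piece} a compact oriented 4-manifold $P$ bounded by lens spaces with fundamental group $\Z/3\Z$, together with a class $(\varphi,\psi)\in H^1(P,\F_3^2)$. As above $\varphi\psi\in H^2_!(P)$, and we put $q(P)=(\varphi\psi)^2$. Each boundary component has a \emph{direction}, which is the image of its fundamental group in $\F_3^2$, and a \emph{sign}, normalized so that the $i$-th boundary component of $W$ has sign $\epsilon_i$. The map $(z,w)\mapsto(z,\bar w)$ shows that the links of $\frac13(1,1)$ and $\frac13(1,2)$ differ only by the orientation. Reversing the orientation of $P$ therefore changes all the signs, and it changes $q(P)$ to $-q(P)$.

\emph{Gluing.} Consider finitely many pieces whose boundary components can be grouped in pairs with equal directions and opposite signs. We claim that the sum of their invariants $q$ is zero. Complex conjugation is an orientation preserving diffeomorphism of each link which acts as $-1$ on its fundamental group. So we can glue the pairs in such a way that $\varphi$ and $\psi$ extend to the resulting closed oriented manifold $\widehat P$. The product $\varphi\psi$ vanishes on the hypersurface $\Sigma$ along which we glued, hence it lifts to
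$$H^2(\widehat P,\Sigma)=\bigoplus H^2(P,\partial P).$$
This shows that $\sum q(P)$ is the value of $\varphi\psi\varphi\psi$ on $\widehat P$, which is zero because $\varphi^2=0$.

\emph{Two models.} The quotient of $\PP^2$ by $\operatorname{diag}(1,\omega,\omega^2)$ has three points of type $\frac13(1,2)$. We remove neighbourhoods of them and we identify the covering group with a line $d\subset\F_3^2$. The result is a piece $T_d$ with three positive boundary components of direction $d$. Here $\varphi$ and $\psi$ are proportional, so $q(T_d)=0$.

Let $G\simeq\F_3^2$ be the group of projectivities generated by $\operatorname{diag}(1,\omega,\omega^2)$ and by the cyclic permutation of the coordinates. Each of its four subgroups of order 3 has three fixed points, which form one orbit. So $\PP^2/G$ has four points of type $\frac13(1,2)$. Removing neighbourhoods of them we get a piece $P_0$ with one positive boundary component for each line $d$.

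The $G$-cover of $P_0$ is $\PP^2$ minus twelve balls, which is simply connected. Hence $H^1(P_0,\F_3)$ has dimension 2 and $H^2(G,\F_3)$ injects in $H^2(P_0,\F_3)$. In particular $\varphi\psi\neq0$. The minimal resolution of $\PP^2/G$ is a rational surface with $K^2=1$, so it has $b_2=9$, and $\dim H^2_!(P_0)=1$ by \eqref{eq: dim I}. This space is spanned by $K$, so both its non-zero elements have square 1. We conclude that $q(P_0)=1$.

\emph{Conclusion.} Let $n_d$ be the sum of the signs of the boundary components of $W$ with direction the line $d$. The right hand side of the theorem is $\sigma=\sum_d n_d$. Composing $(\varphi,\psi)$ with a linear form whose kernel is $d$, we get a word for which \eqref{eq: isotropy} reads $\sigma-n_d\equiv0 \bmod 3$. Choose $n\geq0$ congruent to $\sigma$ modulo 3. We take $W$, the neighbourhoods $U_i$ with $\varphi_i=\psi_i=0$ (with the zero class), and $n$ copies of $P_0$ with reversed orientation. For each $d$ we add $|n_d-n|/3$ copies of $T_d$, oriented so that the signs in direction $d$ add up to zero. The gluing step applies and gives $q(W)-n=0$.
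\end{proof}

\begin{corollary}\label{cor: 28}
Every set of 28 skew lines on a smooth quintic contains a 3-divisible set with at most 18 lines.
\end{corollary}
\begin{proof}
By \eqref{eq: dim I}, $\dim I=2k-3$, so $k\geq2$. We claim that some subcode of dimension 2 has a support of size $s\leq27$. If $k\geq3$, we take it inside the kernel of a coordinate. If $k=2$, then $H^2(X,\F_3)$ is the orthogonal sum of $I$ and of 26 hyperbolic planes. Its determinant is $(-1)^{44}=1$, so $I\simeq\langle1\rangle$ does not represent $-1$. By Theorem \ref{thm: product} it represents $-s$, hence $s\neq28$.

Now \eqref{eq: weights} gives four weights with sum at most 81. They are multiples of 3, so one of them is at most 18.
\end{proof}

\begin{rem}
The sign in Theorem \ref{thm: product} can be tested on the dual Hesse arrangement. Blowing up its 12 triple points we get nine disjoint $(-3)$-curves on a surface of signature $(1,12)$. The code is the space of affine functions on $\F_3^2$, and $I\simeq\langle1\rangle$. The linear functions have a support of size 8, and indeed $-8\equiv1\bmod 3$.
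\end{rem}

\section{Skew lines on quintic surfaces}\label{sec: lines}
In this section $X$ is a smooth quintic. We describe two constructions, then we analyze the 3-divisible sets with at most 18 lines, and finally we prove Theorems \ref{thm: minimal} and \ref{thm: 27}.

\subsection{Two constructions}\label{subsec: examples}

\begin{definition}
Assume that $X$ contains five lines $Z_1,Z_2,B_1,B_2,B_3$ of one ruling of a smooth quadric $Q$, and twelve skew lines which meet both $Z_1$ and $Z_2$ and do not lie on $Q$. These twelve lines together with $B_1,B_2,B_3$ are called a \emph{grid set}.
\end{definition}

The twelve lines meet $Q$ only on $Z_1\cup Z_2$, so a grid set consists of 15 skew lines.

\begin{definition}
Let $\Lambda\subset\mathsf B_7$ be a subspace of dimension 3. The \emph{Poncelet quintic} $X_\Lambda\subset\PP(\mathsf B_3)$ is defined by the determinant of the multiplication map $\xi:\mathsf B_4\to\mathsf B_7/\Lambda$, $\xi\in\mathsf B_3$. A line of the form $\PP(q\mathsf B_1)$, with $0\neq q\in\mathsf B_2$, is \emph{neutral} if $\Lambda+q\mathsf B_5\neq\mathsf B_7$. A \emph{Poncelet set} is a set of 15 skew neutral lines on a smooth $X_\Lambda$.
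\end{definition}

Thus $X_\Lambda$ parametrizes the collinear triples of points on the rational plane septic given by $\Lambda$, and the neutral lines come from its double points.

\begin{proposition}\label{prop: examples}
Grid sets and Poncelet sets exist. They are 3-divisible, of types $(12,3)$ and $(15,0)$ respectively.
\end{proposition}
\begin{proof}
The quintic $x_0^4y_0+x_1^4y_1=y_0^4x_0+y_1^4x_1$ is smooth. It contains the five lines $x=0$, $y=0$, $y=\omega^jx$ of the quadric $x_0y_1=x_1y_0$. It also contains the line through $(1,t;0,0)$ and $(0,0;1,-t^{-4})$ whenever $t^{15}=-1$. The ten lines with $t^5\neq-1$, together with $x_1=y_0=0$ and $x_0=y_1=0$, are skew and do not lie on the quadric. This gives a grid set.

The spaces $\mathsf B_7/\xi\mathsf B_4$ form a globally generated bundle of rank 3 on $\PP(\mathsf B_3)$, and $X_\Lambda$ is the degeneracy locus of three sections. For general $\Lambda$ it is singular in codimension 4 in $\PP^3$, so it is smooth. A general rational plane septic has 15 nodes. They give pairwise coprime forms $q$, hence a Poncelet set.

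For a grid set let $A$ be the sum of the twelve lines, $B=B_1+B_2+B_3$ and $\eta=h-Z_1-Z_2$. For a Poncelet set let $A$ be the sum of the lines, $B=0$ and $\eta=D-h$, where $\cO_X(D)$ is the cokernel of $\mathsf B_4\otimes\cO_{\PP^3}(-1)\to(\mathsf B_7/\Lambda)\otimes\cO_{\PP^3}$. This cokernel is a line bundle on $X$, because $X$ is smooth. It satisfies $\chi(D-h)=\chi(D-2h)=0$, and a non-zero linear form vanishing on $\Lambda+q\mathsf B_5$ trivializes it on $\PP(q\mathsf B_1)$.

In both cases $\eta^2=-5$, $3\eta h=a-b$ and $\eta(A-B)=-15$. So $A-B-3\eta$ has degree zero and square $-45+90-45=0$. It is trivial by the Hodge index theorem.
\end{proof}

\begin{proposition}\label{prop: 25}
A set of skew lines which contains a grid set has at most 25 elements.
\end{proposition}
\begin{proof}
The quadric cuts on $X$ the divisor $Z_1+Z_2+B+T$, where $T$ is the sum of five lines $T_j$ of the other ruling. Let $L$ be a line disjoint from the grid set. From $\eta L=0$ we get $(Z_1+Z_2)L=1$, and then $TL=1$. So $L$ meets some $Z_i$ and some $T_j$. It lies in the plane that they span: this is clear if it meets them in distinct points, and otherwise the three lines lie in a tangent plane of $X$. There are at most ten such planes, and each contains at most one line of the set.
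\end{proof}

\subsection{Sets with at most 18 lines}

\begin{proposition}\label{prop: types}
A 3-divisible set with at most 18 lines has type $(12,3)$, $(15,0)$, $(9,9)$, $(12,6)$ or $(15,3)$. Moreover:
\begin{itemize}
\item[(a)] for type $(9,9)$, $\eta\sim Z'-Z$ for two skew lines $Z,Z'$;
\item[(b)] for type $(12,6)$, $h-\eta$ is effective;
\item[(c)] for type $(15,3)$, $2h-\eta$ is effective;
\item[(d)] for type $(15,0)$, $H^0(h+2\eta)=0$ and $H^i(\eta)=0$ for all $i$.
\end{itemize}
\end{proposition}
\begin{proof}
If $a\leq9$, Lemma \ref{lemma: low degree} applies to $h-\eta$ by \eqref{eq: RR}. As $\eta$ is not effective, $\eta\sim Z'-Z$ with $Z\neq Z'$. Then $a+b=-3\eta^2=18+6ZZ'$, so $a=b=9$ and $ZZ'=0$.

If $a=12$, then $h-\eta$ is effective, of degree $1+b/3$ and of square $b/3-7$. A line has square $-3$, so $b\neq0$.

In particular all the weights are at least 15. By \eqref{eq: weights} a code of dimension 2 needs at least 20 lines, so the code of our set has $k=1$.

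Assume $b=0$ and let $Y$ be the triple cover given by $A\sim3\eta$. It is smooth, and $b_1(Y)=0$ by Lemma \ref{lemma: regular}. Since $\cO_X(-2\eta)$ is a summand of the direct image of $\cO_Y$, we have $H^0(-2\eta)=H^1(-2\eta)=0$. By Serre duality
$$h^0(h+2\eta)=\chi(h+2\eta)=5-a/3.$$
This excludes $(18,0)$. For $a=15$ neither $h+2\eta$ nor $h-\eta\sim h+2\eta-A$ is effective. So $H^0(\eta)=H^2(\eta)=0$, and $\chi(\eta)=0$ gives (d).

For type $(15,3)$ we have $\chi(2h-\eta)=1$ and $h^2(2h-\eta)=h^0(\eta-h)=0$.
\end{proof}

\begin{proposition}\label{prop: grid}
A 3-divisible set of type $(12,3)$ is a grid set.
\end{proposition}
\begin{proof}
The class $h-\eta$ is effective, of degree 2 and of square $-6$, so it is the sum of two skew lines $Z_1,Z_2$. They do not belong to the set, since $\eta Z_i=4$. The lines of $A$ meet both of them and the lines of $B$ meet neither.

We restrict the relation $A-B\sim3(h-Z_1)-3Z_2$ to a general quartic $F\in|h-Z_1|$. This curve is disjoint from $A$ and meets $Z_2$ in one point $p$, so $B|_F\sim3p$. The three points of $B|_F$ thus move in a pencil, hence they are collinear. Let $Q$ be the smooth quadric containing $B$. We have shown that a general plane through $Z_1$ contains a line of $Q$ which meets $B$. So $Z_1$ meets infinitely many lines of one ruling of $Q$. It follows that $Z_1$ lies on $Q$, in the ruling of $B$. The same holds for $Z_2$. A line of $A$ does not lie on $Q$, because it meets $Z_1$ and not $B$.
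\end{proof}

\subsection{Sets of type $(15,0)$}\label{subsec: 15,0}
Here $A\sim3\eta$ consists of 15 lines and $D=h+\eta$. We have $\eta h=5$, $\eta^2=-5$ and $Dh=D^2=10$. We put $V=H^0(D)$ and $U=H^0(h)$.

\begin{lemma}\label{lemma: Ulrich}
The space $V$ and the kernel $S$ of $V\otimes U\to H^0(D+h)$ have dimension 5, and there is an exact sequence
\begin{equation}\label{eq: resolution}
0\to S\otimes\cO_{\PP^3}(-1)\to V\otimes\cO_{\PP^3}\to\cO_X(D)\to0.
\end{equation}
\end{lemma}
\begin{proof}
A line bundle $\cO_X(D)$ has a resolution by a $5\times5$ matrix of linear forms if and only if $D-h$ and $D-2h$ have no cohomology, see \cite[Section 2]{Be2}. For $D-h=\eta$ this is Proposition \ref{prop: types}(d). As $\chi(\eta-h)=h^0(\eta-h)=0$, it remains to prove that $2h-\eta$ is not effective.

Suppose that $E\in|2h-\eta|$. Then $Eh=5$, $E^2=-5$ and $\chi(\cO_E)=0$. We have $h^0(E)=1$, since otherwise $\eta\sim 2h-E$ would be effective by Lemma \ref{lemma: low degree}. The exact sequence
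$$0\to H^1(\cO_E(1))\to H^2(h-E)\to H^2(h)\to0$$
then gives $H^1(\cO_E(1))=0$. Let $\cI$ be the ideal sheaf of $E$ in $\PP^3$. Since also $H^1(\cI(2))=H^1(\eta)=0$, it is 3-regular. Therefore $(\cI/\cI^2)(5)$ is a quotient of a sum of copies of $\cO_E(2)$, and it has no $H^1$. From the sequence $0\to\cO_E(-5)\to\cI/\cI^2\to\cO_E(-E)\to0$ we get
$$h^0((\cI/\cI^2)(5))=\chi(\cO_E)+\chi(\cO_E(5h-E))=30.$$
On the other hand $h^0(\cI(5))\geq56-25=31$. So some non-zero quintic form lies in $\cI^2$. It is not the equation of $X$, which is smooth. It thus gives a non-zero section of $5h-2E\sim h+2\eta$, against Proposition \ref{prop: types}(d).
\end{proof}

Let $f:X\to\PP^4$ be the morphism given by $V$. By \eqref{eq: resolution} its graph is cut out in $\PP^3\times\PP^4$ by bilinear equations. So its scheme-theoretic fibres are linear subspaces of $\PP^3$, that is, reduced points or lines. Since $3D\sim3h+A$, the contracted lines are exactly those of $A$. We define
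$$\cN:=\ker\big(f^*\Omega_{\PP^4}(D)\to\Omega_X(D)\big)\subset V\otimes\cO_X.$$
This sheaf is locally free of rank 2 and the quotient $(V\otimes\cO_X)/\cN$ is torsion free. Hence $\cN^\vee$ is generated by global sections outside a finite set.

\begin{lemma}\label{lemma: derivatives}
We have $H^0(\cN(h))=0$. If $g\in H^0(\cN(2h))\subset V\otimes\operatorname{Sym}^2U$, then the derivative $\partial_\xi g$ belongs to $S$ for every $\xi\in U^\vee$.
\end{lemma}
\begin{proof}
Let $g=\sum s_j\otimes g_j$ be a section of $\cN(mh)$, with $m=1$ or $2$. On the punctured cone over $X$, in a local trivialization of $D$, we have $\sum g_js_j=0$ and $\sum g_j\,ds_j=0$. Hence $\sum s_j\,dg_j=0$ on the cone. So the vector $(\sum_j s_j\partial_ig_j)_i$ is a multiple of the gradient of the equation of $X$. The gradient vanishes nowhere, so the factor is a global section of $D+(m-5)h$. This section is zero, because $\eta$ is not effective. Thus $\sum_j s_j\partial_ig_j=0$ for every $i$, which proves both claims.
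\end{proof}

\begin{lemma}\label{lemma: trivial}
The bundle $\cG=\cN(2h)$ is trivial.
\end{lemma}
\begin{proof}
The sheaf $\Omega_{X/\PP^4}$ is supported on $A$ and surjects on $\Omega_A$. We check that the kernel has finite length $\delta$. Near a general point of a line $L$ of $A$, the map $f$ has the form $(z,zu_1,zu_2,zu_3)$, where $z$ is an equation of $L$. The $u_j$ are not all constant on $L$, because the four coordinates generate the conormal bundle $\cO_L(3)$. So at this point the forms $dz$ and $z\,du_j$ generate the kernel of $\Omega_X\to\Omega_L$, as required.

Now $\operatorname{ch}(f^*\Omega_{\PP^4}(D))=5-e^D$, $\operatorname{ch}_2(\Omega_X(D))=-\frac{65}2$ and $\operatorname{ch}_2(\cO_L(-2))=-\frac12$. We obtain
$$c_1(\cN)=-3D-h+A=-4h,\qquad \operatorname{ch}_2(\cN)=-5+\tfrac{65}2-\tfrac{15}2+\delta=20+\delta.$$
Hence $c_1(\cG)=0$ and $c_2(\cG)=-\delta\leq0$. A stable bundle with these invariants carries a Hermite--Einstein connection, \cite{D}, which must be flat. This is impossible, since $X$ is simply connected. So there is an exact sequence
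$$0\to\cO_X(J)\to\cG\to\cI_\Delta(-J)\to0$$
with $\Delta$ finite, $Jh\geq0$ and $J^2=\operatorname{length}(\Delta)+\delta\geq0$.

Since $\cN^\vee\simeq\cG(2h)$, the divisor $E=2h-J$ has only finitely many base points, and so it is nef. By Lemma \ref{lemma: derivatives}, $h-E=J-h$ is not effective. Lemma \ref{lemma: low degree} now shows that $Eh\geq6$, that is, $Jh\leq4$.

Suppose that $Jh>0$. Then $h^0(J)+h^0(h-J)\geq\chi(J)\geq3$ and both divisors have degree at most 4. By Lemma \ref{lemma: low degree}, $J\sim Z$ or $J\sim h-Z$ for a line $Z$. In the first case $J^2<0$, and in the second case $E\sim h+Z$ is not nef. Therefore $Jh=0$. The Hodge index theorem gives $J\sim0$ and $\Delta=\emptyset$, and the sequence splits because $H^1(\cO_X)=0$.
\end{proof}

\begin{proposition}\label{prop: Poncelet}
A 3-divisible set of type $(15,0)$ is a Poncelet set.
\end{proposition}
\begin{proof}
The space $P=H^0(\cN(2h))$ has dimension 2, and Lemma \ref{lemma: derivatives} gives a bilinear map
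$$\alpha:P\times U^\vee\to S,\qquad(g,\xi)\mapsto\partial_\xi g.$$
We claim that $\alpha(g,\xi)\neq0$ if $g$ and $\xi$ are non-zero. Otherwise all the derivatives of $g$ lie in the kernel of the map $S\to V$ obtained by evaluating \eqref{eq: resolution} at $\xi$. This kernel has dimension at most one. So $g=s\otimes l^2$ with non-zero $s\in V$ and $l\in U$, which is absurd because $sl^2\neq0$ on $X$.

Thus $\alpha$ is a pencil of $5\times4$ matrices of constant rank 4. By Kronecker's normal form we can identify it with the multiplication $\mathsf B_1\times\mathsf B_3\to\mathsf B_4$.

The matrix of \eqref{eq: resolution} becomes a bilinear map $\beta:\mathsf B_3\times\mathsf B_4\to V$. For $g\in\mathsf B_1$ the expression $\beta(\xi',g\xi)=\partial_{\xi'}\partial_\xi g$ is symmetric in $\xi$ and $\xi'$. In an affine coordinate $t$, put $\beta_{i,j}=\beta(t^i,t^j)$. Taking $g=t$ and then $g=1$ we find
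$$\beta_{i,j+1}=\beta_{j,i+1}=\beta_{i+1,j},\qquad 0\leq i\leq2,\quad 0\leq j\leq3.$$
So $\beta$ is the multiplication followed by a linear map $\mu:\mathsf B_7\to V$. This map is surjective, because the matrix has non-zero determinant. Its kernel $\Lambda$ has dimension 3, and $X=X_\Lambda$.

A line of $A$ is a pencil $\Pi\subset\mathsf B_3$. Since it is a fibre of $f$, some non-zero linear form $y$ on $\mathsf B_7/\Lambda$ vanishes on the span of $\Pi\mathsf B_4$. This span is $q\mathsf B_{7-e}$, where $q$ is the greatest common divisor of $\Pi$ and $e\leq2$ is its degree. Clearly $e\neq0$. If $e=1$, the fibre of $f$ over $y$ would contain the plane $\PP(q\mathsf B_2)$. Hence $e=2$ and the line is neutral.
\end{proof}

\subsection{The main results}

\begin{theorem}\label{thm: minimal}
A 3-divisible set of skew lines on a smooth quintic has at least 15 elements. A set of 15 skew lines is 3-divisible if and only if it is a grid set or, up to a projective transformation, a Poncelet set. Both cases occur.
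\end{theorem}
\begin{proof}
By Proposition \ref{prop: types} the weight is at least 15, with equality only for the types $(12,3)$ and $(15,0)$. These are described by Propositions \ref{prop: grid} and \ref{prop: Poncelet}. The converse and the existence are Proposition \ref{prop: examples}.
\end{proof}

\begin{theorem}\label{thm: 27}
A set of skew lines on a smooth quintic $X$ has at most 27 elements, unless it contains one of the following:
\begin{itemize}
\item[(i)] a Poncelet set;
\item[(ii)] $9+9$ lines with $3Z+A\sim3Z'+B$, where $Z,Z'\subset X$ are skew lines;
\item[(iii)] $12+6$ lines with $3E+A\sim3h+B$, where $E$ is effective of degree 3;
\item[(iv)] $15+3$ lines with $3E+A\sim6h+B$, where $E$ is effective of degree 6.
\end{itemize}
In case {\rm(ii)} the lines of $A$ meet $Z$ and those of $B$ meet $Z'$. In cases {\rm(iii)} and {\rm(iv)} each line of $A$ has intersection number 2, respectively 3, with $E$.
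\end{theorem}
\begin{proof}
If there are at least 28 lines, Corollary \ref{cor: 28} provides a 3-divisible subset with at most 18 lines. Its type is not $(12,3)$, by Propositions \ref{prop: grid} and \ref{prop: 25}. The other four types of Proposition \ref{prop: types} give the four cases, the first one through Proposition \ref{prop: Poncelet}. The last assertions follow from the values of $\eta$ on the lines.
\end{proof}

\section{Plane curves with cusps}\label{sec: cusps}
Theorem \ref{thm: product} is most restrictive when the product lies in a space of dimension one. For a double plane this always happens, whatever the number of singular points.

Let $\Gamma\subset\PP^2$ be a reduced curve of even degree whose singularities are nodes and ordinary cusps. Let $M$ be the minimal resolution of the double plane branched along $\Gamma$. It is diffeomorphic to a smooth double plane, so it is simply connected. Let $\mathcal C$ be the code of the $A_2$-configurations over the cusps.

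\begin{theorem}
There is an alternating bilinear form $\langle\ ,\ \rangle$ on $\mathcal C$ such that
$$\#\big(\supp(\varphi)\cup\supp(\psi)\big)\equiv-\langle\varphi,\psi\rangle^2\mod 3.$$
In particular the number of cusps in the union of two 3-divisible sets is never congruent to 1 modulo 3.
\end{theorem}
\begin{proof}
The covering involution exchanges $C_i$ and $C_i'$. So it acts as $-1$ on $\mathcal C$ and it fixes $\varphi\psi\in I$. By averaging, $\varphi\psi$ is represented by an invariant element of $R^\perp$.

The invariant part of $H^2(M,\Q)$ has an orthogonal basis formed by the pull-back $l$ of a line, by the classes $C_i+C_i'$ and by the curves over the nodes. Their squares are $\pm2$, so they also form a basis of the invariant part of $H^2(M,\F_3)$. Our representative is orthogonal to $C_i+C_i'$. It is also orthogonal to the curves over the nodes, since these are spheres in $W$, on which $\varphi$ vanishes. Hence $\varphi\psi=\langle\varphi,\psi\rangle l$ for an alternating form $\langle\ ,\ \rangle$. As $l^2=2$, the statement follows from Theorem \ref{thm: product}.
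\end{proof}

\end{document}
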